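# Nearly Tight Approximation Bounds for Scheduling Unsplittable Flows on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Round-UFPT, the problem of partitioning $n$ flows of arbitrary sizes into the fewest feasible rounds on a tree with $m$ edges of arbitrary capacities. Without the no-bottleneck assumption, a doubly logarithmic approximation ratio was known only for paths, and earlier results give a ratio of $O(\log^2 n)$ on trees. We present a deterministic polynomial-time $O(\log\log\min(n,m))$-approximation algorithm for all trees, and we show that it is nearly optimal. No constant ratio is achievable unless $\mathbf P=\mathbf{NP}$, and no ratio $o(\log\log n/\log\log\log n)$ is achievable unless $\mathbf{NP}$ has quasi-polynomial-time algorithms. If it has none, the best possible ratio on trees is therefore $(\log\log n)^{1-o(1)}$.

## 1 Introduction

In Round-UFP, a set of unsplittable flows must be routed over a capacitated network in as few rounds as possible. We write Round-UFPP for the problem on paths and Round-UFPT for the problem on trees (called Round-Tree in [14]). An instance of Round-UFPT consists of a tree $T=(V,E)$ with $m$ edges, positive capacities $\{c_e\}_{e\in E}$, and a set $\mathcal F$ of $n$ flows. A flow $f$ has a source, a different sink, and a size $\sigma_f>0$. It uses the unique path $P_f$ between its endpoints. A set of flows is *feasible* if, on every edge $e$, the sizes of the members using $e$ sum to at most $c_e$. We seek a partition of $\mathcal F$ into the fewest feasible sets, called *rounds* or *colors*.

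The problem combines bin packing, which is the case of one edge, with path coloring, which is the case of unit sizes and capacities. It models wavelength assignment in a tree network whose links have different bandwidths.

Much of the literature makes the *no-bottleneck assumption* (NBA), under which every flow fits on every edge, including edges it does not use. With this assumption, both paths and trees admit constant approximation ratios. We drop the assumption and determine the approximability of the problem on trees up to a factor of $O(\log\log\log n)$.

### 1.1 Previous work

Under the NBA, constant ratios for Round-UFPP were obtained online by Epstein, Erlebach and Levin [9] and offline by Elbassioni et al. [8]. Without it, Jahanjou, Kantor and Rajaraman [13] gave an $O(\min(\log n,\log m,\log\log c_{\max}))$-approximation, where $c_{\max}$ is the ratio of the largest capacity to the smallest. They asked whether a constant ratio is possible on paths, and proposed studying more general graphs. Kar, Khan and Wiese [14] later obtained $O(\log\log\min(n,m))$ on paths, using the rectangle coloring theorem of Chalermsook and Walczak [5]. Both papers represent large flows by rectangles in the plane, following Bonsma, Schulz and Wiese [3]. That representation is specific to paths.

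On trees with the NBA, the ratio 64 of [8] was improved to 55 in [14]. Work on trees without the NBA has concentrated on selecting a single feasible set of maximum weight. For that problem, Chekuri, Ene and Korula [6] obtained ratio $O(\log n)$ for unit weights and $O(\log^2 n)$ in general; see [1, 10] for algorithms based on linear programming. Using their unit-weight algorithm within greedy set cover gives an $O(\log^2 n)$-approximation for Round-UFPT. We know of no better published ratio in terms of $n$, and of no earlier super-constant hardness result for this problem.

### 1.2 Our results

- In §3 and §4, we give a deterministic $O(\log\log\min(n,m))$-approximation algorithm for Round-UFPT with arbitrary sizes and capacities (Theorem 16).
- In §5, we prove that every constant ratio is $\mathbf{NP}$-hard to achieve. We also prove a lower bound of $\Omega(\log\log n/\log\log\log n)$ on the ratio, unless $\mathbf{NP}\subseteq\mathbf{DTIME}(n^{\mathrm{polylog}\,n})$ (Theorem 22).

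The algorithm faces two obstacles. First, on a tree, many flows that are large on their own branches can merge and together displace a much bigger flow, although none does so alone. We use a linear program to replace these collective conflicts by pairwise ones. Second, the resulting conflict graph may be dense. We partition it into $O(\log\log n)$ sparse induced subgraphs, by a recursion that takes the square root of the instance size at each step.

Several ingredients come from earlier work. Controlling loads by grouping flows of similar size is standard [7, 8]. Our linear program has constraints on flows through a common vertex, in the spirit of the rank constraints of [6, 10]. Clusters with two boundary vertices are familiar from top trees [2]. The hardness proof builds a hypergraph coloring instance into Burling's construction of triangle-free graphs with large chromatic number [4], viewed on a rooted tree as by Pournajafi and Trotignon [16]. Krawczyk, Pawlik and Walczak [15] proved, by another method, an $O(\log\log n)$ coloring bound for a triangle-free class containing Burling's graphs.

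Two short proofs are given in Appendix A.

## 2 Preliminaries

All paths in $T$ have at least one edge. We assume that $\sigma_f\le c_e$ for every $e\in P_f$, as otherwise no schedule exists. Logarithms are to base 2, and $[k]=\{1,\dots,k\}$.

**Definition 1.** The *load* of a set $F$ of flows on an edge $e$ is the total size of its members that use $e$. The *congestion* $r_{\max}$ is the maximum, over all $e$, of the load of $\mathcal F$ on $e$ divided by $c_e$. We write $\chi$ for the optimal number of rounds.

A round carries at most $c_e$ on edge $e$, so $r_{\max}\le\chi$.

**Definition 2.** An edge $e$ is *tight* for a flow $f$ if $e\in P_f$ and $\sigma_f>c_e/2$. We then call $(f,e)$ a *tight pair*. A flow is *large* if it has a tight edge, and *small* otherwise.

An edge is tight for at most one flow of any feasible set.

**Definition 3.** A graph is *$q$-sparse* if its edges can be oriented so that every out-degree is at most $q$.

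**Observation 4.** *The union of a $q$-sparse graph and a $q'$-sparse graph is $(q+q')$-sparse. A $q$-sparse graph can be properly colored with $2q+1$ colors in polynomial time.*

*Proof.* The first claim is immediate. For the second, every subgraph has a vertex of degree at most $2q$. Remove such vertices one at a time, and color greedily in the reverse order. ∎

## 3 An approximation algorithm for Round-UFPT with small flows

We construct a sparse graph whose colorings control the load on every edge. This suffices for small flows. We define the graph on all of $\mathcal F$, since it is also needed for large flows.

The *scale* of $f$ is the integer $i$ with $2^i\le\sigma_f<2^{i+1}$, and its *type* is $i\bmod 3$. Root $T$ arbitrarily. The vertex of $P_f$ nearest the root divides $P_f$ into one or two *legs*, each running from a *top* vertex down to a *bottom* vertex. Let $M=\lceil 8r_{\max}\rceil$, so that $M\le 8\chi$.

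> **Algorithm 1: `LoadGraph`.** For each scale, do the following with the legs of that scale.
>
> 1. Arrange the legs in a row by the preorder numbers of their bottoms, breaking ties arbitrarily.
> 2. Give them distinct priorities, so that a leg with a shallower top has higher priority.
> 3. Let each leg pick the $M$ nearest legs of higher priority on each side of it in the row. On a side with fewer than $M$ such legs, it picks them all.
> 4. Join two distinct flows if a leg of one picks a leg of the other.

The resulting graph $G_{\rm load}$ is $4M$-sparse.

**Lemma 5.** *Let $I$ be an independent set of $G_{\rm load}$ whose flows all have the same type. The load of $I$ on any edge $e$ is at most $2c_e$. It is at most $c_e$ if $e$ is tight for no flow of $I$.*

*Proof.* Suppose that $n_i$ flows of scale $i$ use $e$, and that $z_i$ of them belong to $I$. Each has exactly one leg containing $e$.

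Take two of these $z_i$ legs that are consecutive among them in the row, and let $\ell$ be the one of lower priority. Since $\ell$ did not pick the other, at least $M$ legs with higher priority than $\ell$ lie strictly between the two. The bottom of each such leg is below $e$, because a rooted subtree is an interval in preorder. Its top is no deeper than the top of $\ell$. So it contains $e$. It follows that $n_i\ge(z_i-1)M$.

Among the flows of $I$ using $e$, set aside the largest of each scale. The others have total size at most
$$\sum_i \frac{n_i}{M}\,2^{i+1}\le\frac{2r_{\max}c_e}{M}\le\frac{c_e}{4}.$$
Let $\sigma$ be the largest size set aside, and let $i$ be its scale. All the flows have the same type, so the other sizes set aside sum to at most $2^{i-2}+2^{i-5}+\cdots\le\frac27\sigma$. The load is therefore at most $\frac97\sigma+\frac14c_e$. This is less than $2c_e$ because $\sigma\le c_e$, and it is less than $c_e$ if $\sigma\le c_e/2$. ∎

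Coloring each type separately by Observation 4 gives the following.

**Corollary 6.** *The small flows can be scheduled in $3(8M+1)=O(\chi)$ rounds in polynomial time.*

## 4 An algorithm for general Round-UFPT instances

It remains to protect the tight edges. In §4.1 we define a conflict graph that does so. In §4.2 and §4.3 we partition this graph into sparse parts, and in §4.4 we give the final algorithm.

### 4.1 The reduction from Round-UFPT to graph coloring

For a tight pair $(g,e)$, the other flows in the round of $g$ must fit into the slack $c_e-\sigma_g$. We decide in advance which flows may share $e$ with $g$. Informally, setting $x_{g,e}(e')=1$ admits every flow that also uses the edge $e'$. In a single round these flows have total size at most $c_{e'}$, and we charge this amount to the slack.

Formally, there is a variable $x_{g,e}(e')\ge0$ for every tight pair $(g,e)$ and every edge $e'$. There is also a variable $y_{g,R}\ge0$ for every flow $g$ and every path $R$ in $T$. Write $x_{g,e}(R)=\sum_{e'\in R}x_{g,e}(e')$. We minimize $\lambda$ subject to

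$$\sum_{e'\in E}c_{e'}\,x_{g,e}(e')\le\frac{c_e-\sigma_g}{4}\qquad\text{for every tight pair }(g,e),\tag{1}$$

$$y_{g,R}+x_{g,e}(R)\ge1\qquad\text{for every tight pair }(g,e)\text{ and path }R\ni e,\tag{2}$$

$$\sum_{g:\,w\in P_g}y_{g,R}\le\lambda\qquad\text{for every path }R\text{ and each end }w\text{ of }R.\tag{3}$$

A tree has $O(m^2)$ paths, so this linear program has polynomial size.

**Lemma 7.** *The optimal value satisfies $\lambda\le16\chi$.*

*Proof.* Fix an optimal schedule and start with $x=0$. Consider a tight pair $(g,e)$ and another flow $f$ in the round of $g$ that uses $e$. The edge $e$ is not tight for $f$. On each side of $e$ on which $f$ has a tight edge, take the one nearest to $e$, say $e'$, and add $1/16$ to $x_{g,e}(e')$. Do this for all such $(g,e)$ and $f$.

Since $c_{e'}<2\sigma_f$, the flow $f$ contributes at most $\sigma_f/4$ to the left side of (1). The sizes of these flows sum to at most $c_e-\sigma_g$, so (1) holds.

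Set $y_{g,R}=1$ if $g$ has a tight edge $e\in R$ with $x_{g,e}(R)<1$, and set $y_{g,R}=0$ otherwise. Then (2) holds.

For (3), fix a path $R$, an end $w$, and a round. Direct $R$ away from $w$. Consider the flows of the round that contain $w$ and have a tight edge on $R$. Order them by the positions of their last tight edges on $R$, which are distinct.

Suppose that $f$ comes after $g$, and let $e\in R$ be any tight edge of $g$. The path $P_f$ contains $w$ and a tight edge on $R$ beyond $e$. Hence $f$ uses $e$, and its nearest tight edge on the far side of $e$ lies on $R$. So $f$ contributes at least $1/16$ to $x_{g,e}(R)$. Consequently, only the last 16 flows in the order can have $y_{g,R}=1$. Summing over the rounds gives (3) with $\lambda=16\chi$. ∎

From now on, $(x,y,\lambda)$ is a fixed optimal solution, and
$$\Delta=\max(1,\lceil4\lambda\rceil)\le64\chi .$$

**Definition 8.** A flow $g$ *blocks* a path $R$ *at* an edge $e\in R$ if $e$ is tight for $g$ and $x_{g,e}(R)<1/2$. It *blocks* $R$ if it does so at some edge. Two distinct flows *conflict* if one blocks the path of the other. These pairs form the *conflict graph* $G_{\rm conf}$.

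Conflicting flows share an edge, and small flows block nothing.

**Lemma 9.** *Blocking has the following properties.*

- **(P1)** *If $g$ blocks $R$ at $e$, then it blocks at $e$ every subpath of $R$ that contains $e$.*
- **(P2)** *If $e$ is tight for $g$, then $g$ blocks $P_g$ at $e$.*
- **(P3)** *For every path $R$ and every vertex $w\in V$, at most $\Delta$ flows contain $w$ and block $R$.*

*Proof.* (P1) holds because $x\ge0$. Every edge of $P_g$ has capacity at least $\sigma_g$, so (1) gives $\sigma_g\,x_{g,e}(P_g)\le(c_e-\sigma_g)/4<\sigma_g/4$. This proves (P2).

For (P3), let $w'$ be the vertex of $R$ nearest to $w$. A flow $g$ that contains $w$ and blocks $R$ uses an edge of $R$, so it contains $w'$. Cut $R$ at $w'$ into at most two paths, each having $w'$ as an end. By (P1), $g$ blocks one of them, say $R'$, and then $y_{g,R'}>1/2$ by (2). By (3), each of the two paths accounts for at most $2\lambda$ flows. ∎

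**Lemma 10.** *Let $I$ be a set of flows of one type that is independent in both $G_{\rm load}$ and $G_{\rm conf}$. Then $I$ is feasible.*

*Proof.* By Lemma 5, we need only consider an edge $e$ that is tight for some $g\in I$. Let $J$ be the set of the other flows of $I$ that use $e$. None conflicts with $g$, so $x_{g,e}(P_f)\ge1/2$ for all $f\in J$. The load of $J$ on each edge $e'$ is at most $2c_{e'}$ by Lemma 5. Using (1), we get
$$\sum_{f\in J}\sigma_f\le2\sum_{f\in J}\sigma_f\,x_{g,e}(P_f)\le2\sum_{e'\in E}2c_{e'}\,x_{g,e}(e')\le c_e-\sigma_g.\qquad∎$$

### 4.2 Decomposing a set of large flows

We next split a set of large flows into two sparse sets and several much smaller sets that interact only weakly.

**Definition 11.** Cutting $T$ at every vertex of a set $X\subseteq V$ divides it into edge-disjoint subtrees, called *clusters*. Precisely, two edges lie in the same cluster if the shortest path containing both has no inner vertex in $X$. The vertices of a cluster that belong to $X$ are its *boundary* vertices, and the others are *interior*. The set $X$ is *admissible* if every cluster has at most two boundary vertices. If a cluster has exactly two, the path between them is its *spine*. A flow is *global* if its path meets $X$, and *local* otherwise. A flow *ends in* a cluster if its source or sink is interior to that cluster.

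Boundary vertices are leaves of their cluster. A vertex outside $X$ is interior to exactly one cluster, which contains all its incident edges. This gives the following.

**Observation 12.** *Let $X$ be admissible. A local flow lies in a single cluster. If a global flow $f$ uses an edge of a cluster $C$, then $P_f$ contains a boundary vertex of $C$. Moreover, either $f$ ends in $C$, or $P_f\cap C$ is the spine of $C$.*

Suppose that tokens are placed on the vertices, and let $z(C)$ be the number of tokens interior to $C$. For a threshold $\theta>0$, define the potential
$$\Phi_\theta=\sum_C\max\bigl(0,\;z(C)-\theta/2\bigr).$$

**Lemma 13.** *Let $X$ be admissible, and let $C$ be a cluster with $z(C)>\theta$. In polynomial time, we can add at most two interior vertices of $C$ to $X$ so that $X$ stays admissible, at most three new spines arise, and $\Phi_\theta$ decreases by at least $\theta/2$.*

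We call this operation *splitting* $C$. The proof, a centroid argument, is in Appendix A.

> **Algorithm 2: `Decompose`.** The input is a set $F$ of $N>50\Delta$ large flows.
>
> 1. Set $Z=5\sqrt{N\Delta}$, $X=\emptyset$ and $H=\emptyset$.
> 2. Put a token on the source of each flow of $F$. While some cluster has $z(C)>Z$, split it. Then remove all tokens.
> 3. Add to $H$ every global flow of $F\setminus H$ that blocks a spine. Put a token on both endpoints of each added flow.
> 4. If some cluster has $z(C)>48\Delta$, split it and return to Step 3.
> 5. Output the partition of $F$ into
>    - the set $H$;
>    - the set $A$ of the other global flows;
>    - the set $B$ of local flows that block the spine of their cluster;
>    - for each cluster $C$, the set $L_C$ of the remaining local flows in $C$.

**Lemma 14.** *`Decompose` runs in polynomial time, and its output has the following properties.*

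1. *The set $H$ and each set $L_C$ contain at most $5\sqrt{N\Delta}$ flows.*
2. *Each of $A$ and $B$ induces a $4\Delta$-sparse subgraph of $G_{\rm conf}$.*
3. *There are no conflicts between $L_C$ and $L_{C'}$ for $C\ne C'$.*
4. *For each $C$, at most $50\Delta$ flows of $H$ conflict with some flow of $L_C$.*

*Proof.* Every split enlarges $X$, so the running time is polynomial. Since $X$ only grows, all flows of $H$ remain global.

(1) After Step 2, each cluster has at most $Z$ sources in its interior. Later splits preserve this, so $|L_C|\le Z$. Step 2 starts with $\Phi_Z\le N$, so it makes at most $2N/Z$ splits. It therefore ends with $p\le6N/Z$ spines.

Suppose that Step 4 makes $p'$ splits in total. Then Step 3 encounters at most $p+3p'$ spines. A global flow that blocks a current spine contains one of its two ends, by Observation 12. Thus (P3) gives
$$|H|\le2\Delta(p+3p').$$
During Steps 3 and 4, the potential $\Phi_{48\Delta}$ starts at zero and is never negative. Each token raises it by at most 1, and each split lowers it by at least $24\Delta$. Hence
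$$24\Delta p'\le2|H|\le4\Delta(p+3p'),$$
which gives $p'\le p/3$. So $|H|\le4\Delta p\le24\Delta N/Z\le Z$.

(2) Orient a conflict within $A$ from $f$ to $g$, where $g$ blocks $P_f$ at some edge $e$. Let $C$ be the cluster containing $e$. By (P1), $g$ blocks $P_f\cap C$. Since $g$ is global and is not in $H$, this path is not a spine. Therefore $f$ ends in $C$.

For a fixed $f$, there are at most two such clusters $C$. In each case $g$ contains one of at most two boundary vertices of $C$ and blocks $P_f\cap C$. By (P3), the out-degree of $f$ is at most $4\Delta$.

Now let $f,g\in B$ conflict. They lie in the same cluster, and both block its spine $S$. The subtrees $P_f$, $P_g$ and $S$ meet pairwise, so they have a common vertex. Fix a direction on each spine. One of the two intersecting subpaths $P_f\cap S$ and $P_g\cap S$ contains the first vertex of the other. Orient the conflict from $f$ to $g$ if $P_g$ contains the first vertex of $P_f\cap S$, and the other way otherwise. By (P3), every out-degree is at most $\Delta$.

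(3) Local flows in different clusters share no edge.

(4) At most $48\Delta$ flows of $H$ end in $C$. At most $2\Delta$ flows of $H$ block its spine, if it has one. Suppose that some other flow $h\in H$ conflicts with $f\in L_C$, so that one blocks the path of the other at a common edge $e$. By Observation 12, $P_h\cap C$ is the spine $S$ of $C$, and $e\in S$.

If $f$ blocks $P_h$ at $e$, then it blocks $S$ by (P1), contradicting $f\notin B$. If $h$ blocks $P_f$ at $e$, then $e$ is tight for $h$. By (P2) and (P1), $h$ blocks $S$, contradicting the choice of $h$. ∎

### 4.3 An algorithm for labeling large flows

Let $d=\lceil\log\log\max(4,\min(n,m))\rceil$. We apply `Decompose` recursively and assign labels so that each label class is sparse. Giving $H$ and the sets $L_C$ separate labels would double the number of labels at every level. Lemma 14(4) lets them share labels instead.

**Lemma 15.** *In polynomial time, the large flows can be given labels from $[3d+2]$ so that each label class induces a $100\Delta$-sparse subgraph of $G_{\rm conf}$.*

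*Proof.* We build a recursion tree whose nodes are sets of flows. The root is the set of all large flows. A node with at most $50\Delta$ flows is a leaf, and its flows form one *piece*. At any other node, we run `Decompose`. The pieces of that node are $A$ and $B$. Its children are $H$, placed first, and the sets $L_C$; empty children are omitted. The pieces partition the large flows, and each piece is $50\Delta$-sparse.

*Depth.* By (P1) and (P2), a flow for which $e$ is tight blocks the one-edge path $e$. By (P3), there are therefore at most $\Delta m$ large flows. For a node $F$, let $\rho(F)=|F|/(25\Delta)$. The root has $\rho\le\min(n,m)$. By Lemma 14(1), every child of $F$ has $\rho\le\sqrt{\rho(F)}$. A node with $\rho\le2$ is a leaf, so the depth is at most $d$. The nodes at each depth are disjoint, so the tree is built in polynomial time.

*Labels.* Visit the nodes in preorder, giving one label to each piece. For a node $\nu$, consider every node of the form $L_C$ on the path from the root to $\nu$, including $\nu$ itself. For each of them, collect the flows of its sibling $H$ that conflict with some flow of $L_C$. Let $Q(\nu)$ be the set of all collected flows. By Lemma 14(4), $|Q(\nu)|\le50\Delta d$. These flows are already labeled, because $H$ precedes its siblings.

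Give each piece of $\nu$ a label that

- differs from the labels already given to pieces of $\nu$ and of its ancestors, and
- is carried by at most $50\Delta$ flows of $Q(\nu)$.

The first condition excludes at most $2d+1$ labels and the second at most $d$. So a label is available.

*Sparsity.* Orient the conflicts within each piece with out-degree at most $50\Delta$. Now suppose that two conflicting flows have the same label and lie in different pieces. By the first condition, their nodes are distinct and neither is an ancestor of the other. By Lemma 14(3), at the lowest common ancestor one flow, $h$, goes to the child $H$ and the other, $f$, goes to a child $L_C$. Then $h\in Q(\nu)$, where $\nu$ is the node whose piece contains $f$. Orient the conflict from $f$ to $h$. By the second condition, such conflicts add at most $50\Delta$ to the out-degree of $f$. ∎

### 4.4 Putting it together

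> **Algorithm 3: `SolveRUFPT`.**
>
> 1. Build $G_{\rm load}$. Solve the linear program (1)–(3) and build $G_{\rm conf}$.
> 2. Label the large flows by Lemma 15. Give all small flows one further label.
> 3. For each label and each type, color the subgraph of $G_{\rm load}\cup G_{\rm conf}$ induced by the flows with that label and type. Use Observation 4 and a fresh set of colors.

**Theorem 16.** *`SolveRUFPT` is a deterministic polynomial-time $O(\log\log\min(n,m))$-approximation algorithm for Round-UFPT with arbitrary sizes and capacities.*

*Proof.* Every color class is feasible by Lemma 10. No two small flows conflict, so every graph colored in Step 3 is $(100\Delta+4M)$-sparse. The number of rounds is at most
$$3(3d+3)(200\Delta+8M+1).$$
This is $O(d\chi)$, since $\Delta\le64\chi$ and $M\le8\chi$. ∎

## 5 Hardness of approximating Round-UFPT

A *$t$-ary hypergraph* $G=(U,\mathcal E)$ has hyperedges that are $t$-tuples of vertices, with repeated entries allowed. It is *$\kappa$-colorable* if its vertices can be colored with $\kappa$ colors so that no hyperedge is monochromatic. We use the following known results.

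**Theorem 17.**

- **(a)** (Guruswami, Håstad and Sudan [12].) *For every constant $\kappa\ge2$, it is $\mathbf{NP}$-hard to distinguish 2-colorable 4-uniform hypergraphs from those that are not $\kappa$-colorable.*
- **(b)** (Guruswami, Harsha, Håstad, Srinivasan and Varma; the reduction proving [11, Theorem 1.1].) *There are a constant $\gamma>0$ and a deterministic quasi-polynomial-time reduction from 3SAT to 8-uniform hypergraphs with the following property. The hypergraph, on $N$ vertices, is 2-colorable if the formula is satisfiable. Otherwise it cannot be colored with $2^{2^{\gamma\sqrt{\log\log N}}}$ colors.*

By repeating entries, we regard the hypergraphs in both parts as 8-ary.

### 5.1 From two colors to short lists

Call a $t$-ary hypergraph *$a$-listable* if every vertex $u$ can be given a list $\Lambda(u)\subseteq[2t]$ of at most $a$ colors so that the following holds. For every hyperedge $(u_1,\dots,u_t)$, one can choose $t$ distinct colors, the $i$-th from $\Lambda(u_i)$.

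**Lemma 18.** *Let $s\ge1$, $t=8^s$ and $a=(4s+3)7^s$. Given an 8-ary hypergraph $G$ on $N\ge2$ vertices, we can build in time $N^{O(t)}$ a $t$-ary hypergraph $G^s$ with the following properties.*

1. *For every $\kappa$, if $G$ is not $\kappa$-colorable, then neither is $G^s$.*
2. *If $G$ is 2-colorable, then $G^s$ is $a$-listable.*

*Proof.* Let $G^1=G=(U,\mathcal E)$. The vertex set of $G^{j+1}$ is $U\times U^j$. For every $(u_1,\dots,u_8)\in\mathcal E$ and every choice of hyperedges $h_1,\dots,h_8$ of $G^j$, it has a hyperedge whose entries are the pairs $(u_i,v)$, with $i\in[8]$ and $v$ running through the entries of $h_i$. Thus $G^s$ has $N^s$ vertices and at most $|\mathcal E|^{1+8+\dots+8^{s-1}}\le N^{8t}$ hyperedges.

(1) We use induction. Color $G^{j+1}$ with $\kappa$ colors. For each $u\in U$, the copy of $G^j$ on $\{u\}\times U^j$ has a monochromatic hyperedge $h_u$. Give $u$ the color of $h_u$. Some hyperedge $(u_1,\dots,u_8)$ of $G$ is now monochromatic. Together with $h_{u_1},\dots,h_{u_8}$, it defines a monochromatic hyperedge of $G^{j+1}$.

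(2) Fix a valid 2-coloring of $G$. The *signature* of a vertex of $G^s$ is the vector in $\{0,1\}^s$ formed by the colors of its coordinates. A hyperedge of $G$ has at most 7 entries of each color. By induction, a hyperedge of $G^s$ has at most $7^s$ entries of each signature.

Give every signature a list formed by $a$ independent uniform samples from $[2t]$. We claim that, with positive probability, the lists of any $i\ge1$ signatures together contain at least $\min(t,7^si)$ colors. If this fails for a given set of $i$ signatures, then all their $ai$ samples lie in some set of $\min(t,7^si)$ colors. There are at most $(2t)^{7^si}$ such sets, and each contains at most half of $[2t]$. The probability of a failure for this value of $i$ is therefore at most
$$2^{si}\,(2t)^{7^si}\,2^{-ai}\le\bigl(2^s\cdot2^{3s+1}\cdot2^{-(4s+3)}\bigr)^{7^si}\le4^{-i}.$$
These bounds sum to less than 1, which proves the claim.

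Fix such lists, and give each vertex the list of its signature. Any collection of entries of a hyperedge that has $i$ distinct signatures contains at most $\min(t,7^si)$ entries. Hall's theorem now gives the required distinct colors. ∎

The reduction never computes the lists, so it is deterministic.

### 5.2 The reduction from hypergraph coloring to Round-UFPT

Fix a $t$-ary hypergraph $G=(U,\mathcal E)$. We define rooted trees $T_1,T_2,\dots$ together with their flows. Every edge will have a *level* and $t$ flows called its *owners*. Every flow owns exactly one edge, which lies on its path. A *leaf* is a vertex with no children, and a copy of a tree includes copies of its flows.

The tree $T_1$ is a single edge of level 1, with $t$ owners that use only this edge. Given $T_j$, build an auxiliary tree $W_j$ as follows.

1. Take a copy $T_j^u$ of $T_j$ for every $u\in U$. Identify their roots to form the root $w$ of $W_j$.
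2. For every hyperedge $(u_1,\dots,u_t)$ and every choice of leaves $b_i$ of $T_j^{u_i}$, $i\in[t]$, attach a new leaf $v$ to $w$ by an edge of level $j+1$. The owners of this edge are $t$ new flows, the $i$-th going from $v$ to $b_i$.

To form $T_{j+1}$, take one more copy of $T_j$, the *top copy*, and attach at each of its leaves a separate copy of $W_j$ by its root.

Our instance is $T_k$. If it has $n$ flows, an edge of level $j$ gets capacity $n^{k-j}$, and each of its owners gets size $n^{k-j}$.

**Observation 19.** *A set of flows of $T_k$ is feasible if and only if no member uses an edge owned by another member.*

*Proof.* An owner fills its edge, so the condition is necessary. Apart from its own edge, a flow uses only edges of lower level. So the non-owners using an edge of level $j$ have size at most $n^{k-j-1}$ each, and together they fit on that edge. Hence the condition is sufficient. ∎

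Call a coloring of the flows of $T_j$ *proper* if every color class satisfies the condition of Observation 19. This notion does not depend on the capacities.

**Lemma 20.** *If $G$ is $a$-listable, then $T_j$ has a proper coloring with $2t+(j-1)a$ colors.*

*Proof.* The case $j=1$ is clear. To color $T_{j+1}$, use the palette $\Gamma=[2t+ja]$. Color the top copy by induction. In each copy of $W_j$, color $T_j^u$ by induction from $\Gamma\setminus\Lambda(u)$, which has at least $2t+(j-1)a$ colors. For a new edge arising from $(u_1,\dots,u_t)$, give its owners distinct colors, the $i$-th from $\Lambda(u_i)$.

Only its owners use a new edge. The other edges used by the $i$-th owner lie in $T_j^{u_i}$, whose flows avoid $\Lambda(u_i)$. Different copies of $T_j$ share no edge. So the coloring is proper. ∎

Given a coloring, a leaf *sees* the colors of the owners of all edges on its path to the root.

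**Lemma 21.** *Suppose that $G$ is not $2^K$-colorable. In every proper coloring of $T_j$ with colors from $[K]$, some leaf sees at least $(j+1)t/2$ colors.*

*Proof.* The leaf of $T_1$ sees $t$ colors. Assume the claim for $T_j$, and consider a proper coloring of $T_{j+1}$.

Some leaf of the top copy sees a set $\Pi$ of at least $(j+1)t/2$ colors. Consider the copy of $W_j$ attached there. Each $T_j^u$ has a leaf $b_u$ that sees, within $T_j^u$, a set $\Pi_u$ of at least $(j+1)t/2$ colors.

The map $u\mapsto\Pi_u$ colors $U$ with at most $2^K$ colors. Hence there is a hyperedge $(u_1,\dots,u_t)$ for which all the sets $\Pi_{u_i}$ equal one set $\Pi'$. Let $v$ be the new leaf for this hyperedge and the leaves $b_{u_1},\dots,b_{u_t}$. Let $D$ be the set of colors of the owners of the edge at $v$, so that $|D|=t$. The $i$-th owner uses the whole path from $w$ to $b_{u_i}$, so its color is not in $\Pi'$. Thus $D\cap\Pi'=\emptyset$.

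In $T_{j+1}$, the leaf $b_{u_1}$ sees $\Pi\cup\Pi'$, and the leaf $v$ sees $\Pi\cup D$. Since $\Pi'$ and $D$ are disjoint,
$$|\Pi\cup\Pi'|+|\Pi\cup D|=2|\Pi|+|(\Pi'\cup D)\setminus\Pi|\ge|\Pi|+|\Pi'|+|D|\ge(j+2)t.$$
One of these two leaves therefore sees at least $(j+2)t/2$ colors. ∎

### 5.3 Setting the parameters

Let $m_j$ be the number of edges of $T_j$, and let $\|G\|=1+|U|+|\mathcal E|$. Then $m_1=1$ and
$$m_{j+1}\le m_j+m_j\bigl(|U|\,m_j+|\mathcal E|\,m_j^t\bigr)\le\|G\|\,m_j^{t+1}.$$
So the instance $T_k$ satisfies
$$\log m_k\le(t+1)^k\log\|G\|,\qquad n=t\,m_k.\tag{4}$$
It can be built in time polynomial in $n$ and $\|G\|$.

**Theorem 22.**

- **(a)** *It is $\mathbf{NP}$-hard to approximate Round-UFPT within any constant factor, even when all sizes and capacities are polynomially bounded integers.*
- **(b)** *There is a constant $\varepsilon>0$ such that no polynomial-time algorithm achieves ratio $\varepsilon\log\log n/\log\log\log n$ for all large $n$, unless $\mathbf{NP}\subseteq\mathbf{DTIME}(n^{\mathrm{polylog}\,n})$.*

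*Proof.* Let $G_0$ be an 8-ary hypergraph on $N$ vertices, and let $k\ge2$. Take the least $s\ge1$ with $(4s+3)(7/8)^s\le1/k$. Then $s=O(\log k)$, and the parameters of Lemma 18 satisfy $t=k^{O(1)}$ and $ka\le t$. Put $K=kt/2$, and build $T_k$ from $G=G_0^s$.

- If $G_0$ is 2-colorable, Lemmas 18 and 20 give $\chi\le3t$.
- If $G_0$ is not $2^K$-colorable, Lemmas 18 and 21 give $\chi>K$, because no leaf can see $(k+1)t/2$ colors from $[K]$.

A $(k/6)$-approximation algorithm distinguishes these two cases. Since $\|G\|=N^{O(t)}$, (4) gives
$$\log n\le k^{O(k)}\log N .$$

For (a), let $k$ be an arbitrarily large constant. Then $2^K$ is a constant, the reduction takes polynomial time, and all numbers are at most $n^k$. Theorem 17(a) applies.

For (b), start from Theorem 17(b). We may assume that $N$ is large, since bounded $N$ can be handled by exhaustive search. Take
$$k=\lfloor\log\log N/\log\log\log N\rfloor .$$
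Then $K=(\log\log N)^{O(1)}\le2^{\gamma\sqrt{\log\log N}}$, so the two cases above correspond to satisfiable and unsatisfiable formulas. Also $\log n\le(\log N)^{O(1)}$, so the composed reduction takes quasi-polynomial time. Finally, $\log\log n=O(\log\log N)$, and hence $\log\log n/\log\log\log n=O(k)$. For small enough $\varepsilon$, the stated ratio is at most $k/6$. ∎

The same construction with $t=1$, which is Burling's, shows that the analysis in §4 is optimal with respect to the lower bounds it uses.

**Proposition 23.** *There are arbitrarily large instances with $r_{\max}\le2$, $\lambda\le2$ and $\chi=\Omega(\log\log n)$.*

## 6 Concluding remarks

Unless $\mathbf{NP}$ has quasi-polynomial-time algorithms, the best approximation ratio for Round-UFPT lies between $\Omega(\log\log n/\log\log\log n)$ and $O(\log\log n)$. We have not closed the remaining gap. In the reduction, it arises because each new edge depends on $t=k^{O(1)}$ separately chosen leaves. By Proposition 23, a better algorithm would need a lower bound on $\chi$ that is stronger than both $\lambda$ and $r_{\max}$.

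Our hard instances rely on branching, so they do not rule out a constant ratio on paths. Our algorithm is offline, and it would be interesting to know whether the blocking relation of §4.1 can be maintained as flows arrive.

## A Missing proofs

*Proof of Lemma 13.* Let $z=z(C)$. The interior vertices of $C$ induce a tree. Let $v$ be a weighted centroid of this tree, so that each component left by deleting $v$ has at most $z/2$ tokens. Add $v$ to $X$. If $C$ has a spine, also add the spine vertex $u$ nearest to $v$, which may be $v$ itself. The vertex $u$ is interior, because boundary vertices are leaves of $C$. Clusters other than $C$ do not change.

If $C$ had two boundary vertices, the subtree spanned by them and $v$ consists of at most three paths meeting at $u$. These paths are the new spines. If $C$ had one boundary vertex, the only new spine joins it to $v$. If it had none, there is no new spine. In every case, each new cluster has at most two boundary vertices.

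The interior of each new cluster is connected or empty and avoids $v$, so it has at most $z/2$ tokens. If at most one new cluster has more than $\theta/2$ tokens, the new clusters contribute at most $(z-\theta)/2\le z-\theta$ to $\Phi_\theta$. If two or more do, they contribute at most $z-2(\theta/2)=z-\theta$. The cluster $C$ contributed $z-\theta/2$, so the potential decreases by at least $\theta/2$. ∎

*Proof of Proposition 23.* Let $t=1$, and let $G$ have one vertex and one hyperedge. This hypergraph is not $\kappa$-colorable for any $\kappa$. Consider $T_k$ for $k\ge2$. Lemma 21 gives $\chi\ge(k+1)/2$, and (4) gives $\log n\le2^k\log3$. Hence $\chi=\Omega(\log\log n)$. On every edge, the owner and the set of non-owners each have load at most the capacity, so $r_{\max}\le2$.

Since $n\ge2$, the only tight edge of a flow is the one it owns. Set $x=0$. Set $y_{g,R}=1$ if $g$ owns an edge of $R$, and $y_{g,R}=0$ otherwise. Constraints (1) and (2) hold.

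Suppose that (3) fails for $\lambda=2$. Then three flows $g_1,g_2,g_3$ contain an end $w$ of a path $R$ and own distinct edges $e_1,e_2,e_3$ of $R$, in this order from $w$. The flow $g_3$ uses $e_1$ and $e_2$. The edges that a flow uses without owning form a downward path, so $e_1$ and $e_2$ lie on a common root-to-leaf path. But $g_2$ uses $e_1$, and by construction no root-to-leaf path contains both the edge owned by a flow and another edge of that flow. This contradiction shows that $\lambda\le2$. ∎
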